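\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the blowup theorem for the $\sinh$-Poisson equation with variable intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ricciardi and Takahashi on blowup in Neri's mean field equation with Dirichlet condition and an arbitrary distribution of intensities. The quadratic mass identity is proved in a form which is stable under odd reflection. Reflection doubles one of the two masses in the identity and cancels the other, so blowup on the boundary is impossible. In the interior, the same identity leads to the mass relation and, by Jensen's inequality, to residual vanishing.
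\end{abstract}

\section{Introduction}\label{sec:intro}

The statistical theory of point vortices, which goes back to Onsager \cite{On}, describes large structures in planar flows by mean field equations. For vortices with independent random intensities of law $\cP$, Neri \cite{Ne} obtained the problem
\begin{equation}\label{neri}
-\Delta v=\lambda\,\frac{\int_I\alpha e^{\alpha v}\,\cP(d\alpha)}{\iint_{I\times\Omega}e^{\alpha v}\,\cP(d\alpha)dx}\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\Omega\subset{\bf R}^2$ is a smooth bounded domain, $\lambda>0$, and $\cP$ is any Borel probability measure on $I=[-1,1]$. The choices $\cP=\delta_1$ and $\cP=(\delta_1+\delta_{-1})/2$ give the Liouville and the $\sinh$-Poisson mean field equations. A companion model with deterministic intensities \cite{SaS} is
\begin{equation}\label{ss}
-\Delta v=\lambda\int_I\frac{\alpha e^{\alpha v}}{\int_\Omega e^{\alpha v}dx}\,\cP(d\alpha)\quad\mbox{in }\Omega,\qquad v=0\quad\mbox{on }\partial\Omega .
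\end{equation}

Following Brezis and Merle \cite{BM}, interior blowup for equations of this kind was analyzed in \cite{OS,ORS,RZ1,RZ2}. If all intensities have the same sign, moving planes \cite{GNN} keep blowup away from the boundary. For \eqref{neri} with general $\cP$, the full description is due to Ricciardi and Takahashi \cite{RT}. Later results on the boundary, for related equations with two intensities, are found in \cite{RTZZ,JY,AJY}. Our purpose is to give a simpler proof of the main theorem of \cite{RT}.

Let $(\lambda_k,v_k)$ be solutions of \eqref{neri}. With $I_+=[0,1]$ and $I_-=[-1,0)$, put
\[
F(t)=\int_Ie^{\alpha t}\,\cP(d\alpha),\qquad c_k=\frac{\lambda_k}{\int_\Omega F(v_k)},\qquad
\nu_{k,\pm}=c_k\int_{I_\pm}|\alpha|e^{\alpha v_k}\,\cP(d\alpha).
\]
The blowup set is $\cS=\cS_+\cup\cS_-$, where
\[
\cS_\pm=\{x_0\in\Ob\ |\ v_k(x_k)\to\pm\infty\mbox{ for some }x_k\in\Omega\mbox{ with }x_k\to x_0\}.
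\]
Let $\alpha_+^*=\max\supp\cP$ and $\alpha_-^*=\min\supp\cP$; these need not be atoms of $\cP$. Set $\beta_\pm(x_0)=|\alpha_\pm^*|^{-1}$ for $x_0\in\cS_\pm$, and $\beta_\pm(x_0)=0$ otherwise. Finally, $G(x,y)=\Gamma(x-y)+H(x,y)$ is the Dirichlet Green function of $\Omega$, with $\Gamma(x)=-\frac1{2\pi}\log|x|$.

\begin{thm}[\cite{RT}, Theorem 1]\label{thm:main}
Suppose $\lambda_k\to\lambda_0\in[0,\infty)$. Along a subsequence, $\nu_{k,\pm}$ converge weakly-$*$ to measures $\nu_\pm$ on $\Ob$ and, with $m_\pm(x)=\nu_\pm(\{x\})$, one of the following occurs.
\begin{enumerate}
\item[\bf(I)] Compactness: $\cS=\emptyset$, and $v_k$ converges in $C^2(\Ob)$, hence in $L^\infty(\Omega)$ and $H^1_0(\Omega)$, to a solution of \eqref{neri} with $\lambda=\lambda_0$.
\item[\bf(II)] Concentration: $\cS$ is finite and nonempty, so $\|v_k\|_\infty\to\infty$. Moreover:
\begin{enumerate}
\item[\bf(i)] No blowup point lies on the boundary:
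\begin{equation}\label{exclusion}
\cS\cap\partial\Omega=\emptyset .
\end{equation}
\item[\bf(ii)] We have $m_\pm\ge4\pi$ on $\cS_\pm$, $\nu_\pm=\sum_{y\in\cS_\pm}m_\pm(y)\delta_y$, and
\begin{equation}\label{rv}
v_k\to v_0=\sum_{y\in\cS}(m_+(y)-m_-(y))\,G(\cdot,y)\quad\mbox{in }C^2_{loc}(\Ob\setminus\cS).
\end{equation}
\item[\bf(iii)] At each $x_0\in\cS$,
\begin{equation}\label{mr}
(m_+(x_0)-m_-(x_0))^2=8\pi\big(\beta_+(x_0)m_+(x_0)+\beta_-(x_0)m_-(x_0)\big).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}

We have made explicit two conventions which \cite{RT} records in its Proposition~1: the parameters $\lambda_k$ converge, and the bound $m_\pm\geq4\pi$ refers to $\cS_\pm$, the mass being zero elsewhere. The second theorem of \cite{RT} follows from our argument in a few lines.

\begin{thm}[\cite{RT}, Theorem 2]\label{thm:loc}
In case {\bf(II)}, with $m=m_+-m_-$, each $x_0\in\cS$ is a critical point of
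\[
H(\cdot,x_0)+\sum_{y\in\cS\setminus\{x_0\}}\frac{m(y)}{m(x_0)}\,G(\cdot,y).
\]
\end{thm}

The proof in \cite{RT} starts from the interior theory of \cite{RZ1}, which uses measures on $I\times\Omega$. The boundary is treated separately, through estimates for the Green function of a half-disc, a five-step gradient bound and a Pohozaev identity. Residual vanishing requires a further comparison with very weak solutions.

We use one identity for both the interior and the boundary. It reads $m^2=8\pi M$, where $m$ is the signed mass of $c_kF'(v_k)$ at a point and $M$ is the mass of $c_kF(v_k)$. The odd reflection of $v_k$ does not solve the same equation unless $\cP$ is symmetric. However, the identity depends only on the relation
\[
(-\Delta v_k)\nabla v_k=\nabla\big(c_kF(v_k)\big),
\]
and this relation does survive reflection. The reflected signed mass is zero, so $M=0$ on the boundary. For residual vanishing we apply Jensen's inequality to the average of $v_k$ over a small disc; this average sees only the signed mass.

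Several ingredients are known. Lemma~\ref{lem:bm} is the argument of \cite{BM}, carried out with the Green function of $\Omega$. The interior mass identity is due to \cite{OS,ORS,RZ1}, and we prove it by the symmetrization used there, which comes from \cite{SeS}; compare also \cite{De}. Conformal flattening appears in \cite{RT}, where auxiliary harmonic functions are reflected. Even reflection is standard for Neumann problems. A special case of the pointwise comparison \eqref{laplace} is in \cite{RZ2}, and the idea that a large mass destroys exponential integrability is again from \cite{BM}. Our contribution is the reflection argument and the two shortcuts of Section~\ref{sec:rv}. No blowup result is quoted: we rely only on linear elliptic theory, namely the maximum principle, Hopf's lemma, and $W^{2,p}$ and Schauder estimates \cite{GT}.

Section~\ref{sec:pre} contains two lemmas. We prove \eqref{exclusion} in Section~\ref{sec:excl}, where we also note that the proof covers \eqref{ss}. Section~\ref{sec:rv} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:loc} proves Theorem~\ref{thm:loc}.

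\paragraph{Notation}
Constants $C$ do not depend on $k$. We write $B_r=B_r(0)$ and $\chi_E$ for the indicator of $E$, and we identify ${\bf R}^2$ with ${\bf C}$. Solutions are smooth on $\Ob$, as every $H^1_0$ solution is by elliptic regularity.

\section{Preliminaries}\label{sec:pre}

Set $\mu_k=c_kF(v_k)$ and $\nu_k=\nu_{k,+}-\nu_{k,-}=c_kF'(v_k)$. Then
\begin{equation}\label{structure}
-\Delta v_k=\nu_k,\qquad \nu_k\nabla v_k=\nabla\mu_k,\qquad \nu_{k,+}+\nu_{k,-}\le\mu_k,\qquad\int_\Omega\mu_k=\lambda_k .
\end{equation}
By the maximum principle, with $d$ the diameter of $\Omega$,
\begin{equation}\label{green}
0\le G(x,y)\le\frac1{2\pi}\log\frac d{|x-y|}.
\end{equation}
Hence $\|v_k\|_{L^1}\le C$, and Jensen's inequality gives $\int_\Omega e^{\alpha v_k}\ge1/C$ for all $\alpha\in I$. Therefore $c_k\le C$ and
\begin{equation}\label{growth}
\nu_{k,\pm}\le C\max\{1,e^{\pm v_k}\}.
\end{equation}
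We fix a subsequence along which $\mu_k$ and $\nu_{k,\pm}$ converge weakly-$*$ to measures $\mu$ and $\nu_\pm$ on $\Ob$; the sets $\cS_\pm$ refer to this subsequence. Put
\[
\nu=\nu_+-\nu_-,\qquad m=m_+-m_-,\qquad M(x)=\mu(\{x\})\ge m_+(x)+m_-(x).
\]

\begin{lem}\label{lem:bm}
We have $m_\pm\ge4\pi$ on $\cS_\pm$ and $m_\pm=0$ on $\Ob\setminus\cS_\pm$. In particular $\cS$ is finite. The sequence $v_k$ is bounded in $C^{2,1/2}_{loc}(\Ob\setminus\cS)$.
\end{lem}

\begin{proof}
We treat the sign $+$. Let $x_0\in\Ob$ and $D_r=\Omega\cap B_r(x_0)$. Suppose that $m_+(x_0)<4\pi$. We show that
\[
w_k(x)=\int_\Omega G(x,y)\nu_{k,+}(y)\,dy\ \ge\ \max\{v_k(x),0\}
\]
is bounded near $x_0$. We may assume $\cP((0,1])>0$, since otherwise $w_k=0$. Choose $r>0$, $q<4\pi$ and $p>1$ such that $pq<4\pi$ and $q_k=\int_{D_{3r}}\nu_{k,+}\le q$ for large $k$. For $x\in D_{2r}$, the part of $w_k(x)$ coming from $\Omega\setminus D_{3r}$ is bounded. So \eqref{green} and Jensen's inequality give
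\[
e^{pw_k(x)}\le C\int_{D_{3r}}\Big(\frac d{|x-y|}\Big)^{pq/2\pi}\frac{\nu_{k,+}(y)}{q_k}\,dy .
\]
Since $pq/2\pi<2$, the function $e^{w_k}$ is bounded in $L^p(D_{2r})$, and so is $\nu_{k,+}$ by \eqref{growth}. H\"older's inequality and \eqref{green} now give $w_k\le C$ in $D_r$. In particular $x_0\notin\cS_+$.

Next, if $x_0\notin\cS_+$, some subsequence of $v_k$ is bounded above in some $D_r$. Along it $\nu_{k,+}\le C$ in $D_r$, so $m_+(x_0)=0$.

This proves the assertions on $m_\pm$, and shows that $|v_k|$ is locally bounded in $\Ob\setminus\cS$. The last assertion follows from local $W^{2,p}$ and Schauder estimates.
\end{proof}

In the next lemma, $W_k$ need not be a function of $u_k$.

\begin{lem}\label{lem:mass}
Let $B$ be an open disc centered at $0$, and let $A>0$ be Lipschitz on $\overline B$. Let $u_k\in C^{1,1}(\overline B)$ and $W_k\in C^{0,1}(\overline B)$ be bounded in $L^1(B)$, and assume that $f_k=-\Delta u_k$ satisfies
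\begin{equation}\label{hyp}
f_k\nabla u_k=A\nabla W_k,\qquad|f_k|\le AW_k\qquad\mbox{a.e. in }B .
\end{equation}
If $f_k\to\sigma$ and $AW_k\to\tau$ as measures, tested against $C_c(B)$, then
\[
\sigma(\{0\})^2=8\pi\,\tau(\{0\}).
\]
\end{lem}

\begin{proof}
The function $h_k=u_k-\Gamma*(\chi_Bf_k)$ is harmonic in $B$ and bounded in $L^1(B)$. Hence $h_k$ and $\nabla h_k$ are locally bounded, uniformly in $k$. For $X\in C_c^\infty(B;{\bf R}^2)$, \eqref{hyp} gives $\int_BW_k\dv(AX)=-\int_Bf_kX\cdot\nabla u_k$. Inserting $u_k=\Gamma*(\chi_Bf_k)+h_k$ and symmetrizing the double integral, we get
\begin{equation}\label{sym}
\int_BW_k\dv(AX)=\frac1{4\pi}\iint_{B\times B}K_X(x,y)f_k(x)f_k(y)\,dxdy-\int_Bf_kX\cdot\nabla h_k,
\end{equation}
where
\[
K_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]

Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. For small $r$ put $\eta_r(x)=\eta(x/r)$ and take $X=X_r=\eta_r(x)x$. Then $|X_r|\le Cr$ and $|DX_r|\le C$, with $C$ independent of $r$. Let $N_r=\{r\le|x|\le\sqrt r\}$. We claim that
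\begin{equation}\label{kernel}
|K_{X_r}(x,y)-\eta_r(x)\eta_r(y)|\le C\big(\sqrt r+\chi_{N_r}(x)+\chi_{N_r}(y)\big).
\end{equation}
The left side is bounded, so we need only consider $x,y\notin N_r$. It vanishes if both points lie in $B_r$, or both lie outside $B_{\sqrt r}$. In the remaining case it is at most $r/(\sqrt r-r)\le2\sqrt r$.

In \eqref{sym}, the terms containing $\nabla A$ and $\nabla h_k$ are $O(r)$, uniformly in $k$. We use \eqref{kernel} and $|f_k|\le AW_k$, and let $k\to\infty$. As $N_r$ is compact, this gives
\[
\Big|\int_B\dv X_r\,d\tau-\frac1{4\pi}\Big(\int_B\eta_r\,d\sigma\Big)^2\Big|\le C\big(\sqrt r+\tau(N_r)\big).
\]
As $r\downarrow0$, we have $\tau(N_r)\le\tau(\{0<|x|\le\sqrt r\})\to0$. Also $\dv X_r\to2\chi_{\{0\}}$ and $\eta_r\to\chi_{\{0\}}$ pointwise and boundedly. Thus $2\tau(\{0\})=\sigma(\{0\})^2/4\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the boundary, \eqref{exclusion}}\label{sec:excl}

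If $\cS=\emptyset$, Lemma~\ref{lem:bm} bounds $v_k$ in $C^{2,1/2}(\Ob)$, and {\bf(I)} follows from the Arzel\`a--Ascoli theorem. From now on $\cS\ne\emptyset$.

\medskip
\noindent\underline{\it Proof of \eqref{exclusion}}.
Let $x_0\in\partial\Omega$. We first choose a conformal chart. Fix $y_0\in\Omega$ and let $\psi=G(\cdot,y_0)$. Near $x_0$, this function is harmonic and positive in $\Omega$, smooth up to $\partial\Omega$, and zero on $\partial\Omega$. By Hopf's lemma, $\nabla\psi(x_0)\neq0$. On a small simply connected piece $\Omega\cap B_\rho(x_0)$ there is a holomorphic function $\Phi$ with $\operatorname{Im}\Phi=\psi$ and $\Phi(x_0)=0$. By the Cauchy--Riemann equations, $\Phi$ is smooth up to $\partial\Omega$ and $\Phi'(x_0)\ne0$. The inverse function theorem provides a disc $B$ centered at $0$ such that $g=\Phi^{-1}$ is a conformal diffeomorphism of $B^+=\overline B\cap\{\operatorname{Im}z\ge0\}$ onto a neighborhood of $x_0$ in $\Ob$. It maps the real diameter into $\partial\Omega$.

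On $B^+$ define
\[
u_k=v_k\circ g,\qquad W_k=\mu_k\circ g,\qquad A=|g'|^2 .
\]
Then $f_k=-\Delta u_k=A\,(\nu_k\circ g)$, so \eqref{hyp} holds in $B^+$ by \eqref{structure}. Extend these functions to $\overline B$ by
\[
u_k(\bar z)=-u_k(z),\qquad W_k(\bar z)=W_k(z),\qquad A(\bar z)=A(z).
\]
The extensions $A$ and $W_k$ are Lipschitz. Since $u_k$ vanishes on the diameter, $u_k\in C^{1,1}(\overline B)$, and $f_k=-\Delta u_k$ is odd. The product $f_k\nabla u_k$ is unchanged when $f_k$ and $u_k$ both change sign, so \eqref{hyp} holds a.e. in $B$. The $L^1$ bounds follow from those of $v_k$ and $\mu_k$.

As $A$ is the Jacobian of $g$, for $\zeta\in C_c(B)$ we have
\[
\int_B\zeta f_k=\int_{g(B^+)}\big(\zeta(\Phi)-\zeta(\overline\Phi)\big)\nu_k,\qquad
\int_B\zeta AW_k=\int_{g(B^+)}\big(\zeta(\Phi)+\zeta(\overline\Phi)\big)\mu_k .
\]
Hence the limits $\sigma$ and $\tau$ of Lemma~\ref{lem:mass} exist, and
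\[
\sigma(\{0\})=0,\qquad\tau(\{0\})=2M(x_0).
\]
That lemma gives $M(x_0)=0$. Therefore $m_\pm(x_0)=0$, and $x_0\notin\cS$ by Lemma~\ref{lem:bm}. \qed

\begin{rem}
The same proof gives \eqref{exclusion} for solutions of \eqref{ss} with bounded $\lambda_k$. Replace $c_k$ by $\lambda_k/\int_\Omega e^{\alpha v_k}$ inside the integrals defining $\mu_k$ and $\nu_{k,\pm}$. This weight is bounded uniformly in $\alpha$ by the same use of Jensen's inequality. So \eqref{structure} and \eqref{growth} remain true, and Lemma~\ref{lem:bm} and the argument above apply unchanged. Such an extension was announced in \cite{RT}; it is described in \cite{ST} as apparently unknown for two-sided $\cP$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}: the interior, \eqref{rv} and \eqref{mr}}\label{sec:rv}

Let $x_0\in\cS$, which is now an interior point. Lemma~\ref{lem:mass}, applied on a disc around $x_0$ with $A=1$, $u_k=v_k$ and $W_k=\mu_k$, gives
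\begin{equation}\label{quad}
m(x_0)^2=8\pi M(x_0)>0 .
\end{equation}
We need one fact about $\cP$. If $0<a<\alpha_+^*$ and $\eps>0$, then
\begin{equation}\label{expa}
e^{at}\le\eps F(t)+C_{a,\eps}\qquad\mbox{for all }t\in{\bf R}.
\end{equation}
Indeed, for $a<a'<\alpha_+^*$ and $t\ge0$ we have $F(t)\ge\cP([a',1])e^{a't}$, and $\cP([a',1])>0$.

\medskip
\noindent\underline{\it Proof of \eqref{mr}}.
Let $b_\pm=|\alpha_\pm^*|^{-1}$ if $\pm\alpha_\pm^*>0$, and $b_\pm=0$ otherwise. In the latter case $\nu_{k,\pm}=0$, so $\cS_\pm=\emptyset$. Thus $b_\pm m_\pm(x_0)=\beta_\pm(x_0)m_\pm(x_0)$ in all cases, by Lemma~\ref{lem:bm}. Put $\theta(\alpha)=1-b_\pm|\alpha|$ for $\alpha\in I_\pm$. Then $0\le\theta\le1$ on $\supp\cP$, and
\[
\mu_k-b_+\nu_{k,+}-b_-\nu_{k,-}=c_kR(v_k),\qquad R(t)=\int_I\theta(\alpha)e^{\alpha t}\,\cP(d\alpha).
\]
For $0<\eps<1$ we have
\begin{equation}\label{laplace}
0\le R(t)\le2\eps F(t)+C_\eps .
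\end{equation}
By symmetry it is enough to check this for $t\ge0$. If $\alpha_+^*\le0$, then $R(t)\le1$. Otherwise let $a=(1-\eps)\alpha_+^*$. Since $\theta\le\eps$ on $[a,\alpha_+^*]$, we have $R(t)\le\eps F(t)+e^{at}$, and \eqref{expa} applies.

As $c_k\le C$, \eqref{laplace} gives $0\le\mu-b_+\nu_+-b_-\nu_-\le2\eps\mu+C_\eps\,dx$ in the limit. Evaluating on $\{x_0\}$ and letting $\eps\downarrow0$, we find $M(x_0)=b_+m_+(x_0)+b_-m_-(x_0)$. With \eqref{quad}, this is \eqref{mr}. \qed

\medskip
\noindent\underline{\it Proof of \eqref{rv}}.
We show that $c_k\to0$. The change $(v_k,\alpha)\mapsto(-v_k,-\alpha)$ preserves $c_k$, so by \eqref{quad} we may assume $m(x_0)>0$. Then $x_0\in\cS_+$, and \eqref{mr} gives $m(x_0)^2\ge8\pi m(x_0)/\alpha_+^*$. Hence we can fix $a\in(0,\alpha_+^*)$ with $a\,m(x_0)>4\pi$.

For small $r$ let
\[
G_r(y)=\frac1{\pi r^2}\int_{B_r(x_0)}G(x,y)\,dx,
\]
a continuous function on $\Ob$. The average of $v_k$ over $B_r(x_0)$ equals $\int_\Omega G_r\nu_k$. By Jensen's inequality on this disc,
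\begin{equation}\label{jensen}
\liminf_{k\to\infty}\int_\Omega e^{av_k}\ge\pi r^2\exp\Big(a\int_{\Ob}G_r\,d\nu\Big).
\end{equation}
By \eqref{green}, $0\le G_r\le\frac1{2\pi}\log\frac1r+C$, with $C$ independent of $r$. Moreover $G_r(x_0)=\frac1{2\pi}\log\frac1r+O(1)$, while $G_r(y)=G(x_0,y)$ for $r<|y-x_0|$. Thus $G_r/\log\frac1r\to\frac1{2\pi}\chi_{\{x_0\}}$ pointwise and boundedly, and
\[
\int_{\Ob}G_r\,d\nu=\Big(\frac{m(x_0)}{2\pi}+o(1)\Big)\log\frac1r\qquad\mbox{as }r\downarrow0 .
\]
The right side of \eqref{jensen} is therefore $\pi r^{2-am(x_0)/2\pi+o(1)}$, which tends to $+\infty$. So $\int_\Omega e^{av_k}\to\infty$. By \eqref{expa}, $\int_\Omega F(v_k)\to\infty$, and hence $c_k\to0$.

By Lemma~\ref{lem:bm}, $\mu_k$ and $\nu_{k,\pm}$ now tend to zero locally uniformly in $\Ob\setminus\cS$. Consequently $\nu_\pm=\sum_{y\in\cS_\pm}m_\pm(y)\delta_y$, and Green's formula gives $v_k\to v_0$ pointwise off $\cS$. The bound in Lemma~\ref{lem:bm} improves this to convergence in $C^2_{loc}(\Ob\setminus\cS)$. This proves {\bf(ii)}, and with it Theorem~\ref{thm:main}. \qed

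\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

Translate $x_0$ to $0$, and choose $B=B_{3r}$ with $\overline B\subset\Omega$ and $\overline B\cap\cS=\{0\}$. We use \eqref{sym} with $A=1$, $u_k=v_k$, $W_k=\mu_k$ and $X=\eta_re$, where $e\in{\bf R}^2$ is constant. Then $\dv X=0$ on $B_r$, and the bounded kernel $K_X$ vanishes on $B_r\times B_r$. Since $|\nu_k|\le\mu_k\to0$ uniformly on $B\setminus B_r$, we obtain
\[
\int_B\nu_kX\cdot\nabla h_k\to0 .
\]
The harmonic functions $h_k$ are locally bounded, and by {\bf(ii)} they converge pointwise in $B\setminus\{0\}$ to
\[
h=v_0-m(0)\Gamma=m(0)H(\cdot,0)+\sum_{y\in\cS\setminus\{0\}}m(y)G(\cdot,y).
\]
They therefore converge in $C^1_{loc}(B)$, and $m(0)\,e\cdot\nabla h(0)=0$. As $e$ is arbitrary and $m(0)\ne0$ by \eqref{quad}, we conclude that $\nabla h(0)=0$. \qed

\end{document}
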